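# A short proof of Nagano's theorem on modular forms for $U\oplus E_7\oplus E_6$-polarized K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagano showed that the Weierstrass coefficients of a family of elliptic K3 surfaces freely generate a ring of meromorphic modular forms, in weights 2, 4, 6, 8, 10, 14. He also determined the forms with character det. We prove both results from textbook facts about K3 surfaces, using no compactification, orbifold Picard group, theta lift or machine computation. We also correct the group in the original statement and determine the forms of odd weight.

## 1. The theorem

Root lattices are negative definite, and $U$ is the hyperbolic plane. Let $A=U\oplus U\oplus A_2\oplus A_1$, and let $\alpha$ generate $A_1$. Let $\Omega$ be one of the two components of the six-dimensional cone
$$\{Z\in A\otimes\mathbb C:\ Z\cdot Z=0,\ Z\cdot\bar Z>0\}.$$
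The stabilizer $G\subset O(A)$ of $\Omega$ acts on it properly discontinuously. Let $\Gamma\subset G$ be the subgroup acting trivially on $A^\vee/A\cong\mathbb Z/6$. Then $G=\Gamma\times\{\pm1\}$. Put
$$\mathcal H=\bigcup_{\gamma\in G}(\gamma\alpha)^\perp,\qquad \Omega^\circ=\Omega\setminus\mathcal H .$$

A *modular form* for $G$ of weight $k\in\mathbb Z$ and character $\chi$ is a holomorphic function $\varphi$ on $\Omega^\circ$ such that
$$\varphi(tZ)=t^{-k}\varphi(Z)\quad(t\in\mathbb C^*),\qquad \varphi(\gamma Z)=\chi(\gamma)\varphi(Z)\quad(\gamma\in G).$$
No growth condition is imposed. Write $M(G,\chi)$ for the direct sum over all weights, and define $M(\Gamma,\chi)$ likewise.

For $u=(u_2,u_4,u_6,u_8,u_{10},u_{14})$ put
$$P=x^2+u_4x+u_8,\qquad Q=u_2x^3+u_6x^2+u_{10}x+u_{14}.$$
Nagano's family is
$$X_u:\quad z^2=y^3+x^3P(x)\,y+x^4Q(x),\qquad \omega=\frac{dx\wedge dy}{z},\tag{1}$$
where $u$ ranges over $B=\mathbb C^6\setminus\{u_8=u_{10}=u_{14}=0\}$.

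The discriminant of (1) is $x^8D(x)$, where $D=4xP^3+27Q^2$ has degree 7. Give $x$ weight 4 and $u_k$ weight $k$. Then $\operatorname{disc}D$ has weight 168, and the resultant $r=\operatorname{Res}(P,Q)$ has weight 28. Following [N], put
$$d_{84}=(\operatorname{disc}D)/r^3 .$$
We check in §4 that this is a polynomial.

**Theorem.** *The inverse period map of* (1) *is a holomorphic map $u:\Omega^\circ\to B$, and its component $u_k$ is a modular form of weight $k$. Moreover:*

**(a)** *$M(G,1)$ is the polynomial ring $\mathbb C[u_2,u_4,u_6,u_8,u_{10},u_{14}]$.*

**(b)** *There are holomorphic functions $s_7,s_{42}$ on $\Omega^\circ$, of weights 7 and 42, such that*
$$s_7^2=u_{14},\qquad s_{42}^2=d_{84}(u),\qquad M(G,\det)=s_7s_{42}\,M(G,1).$$

**(c)** *$M(\Gamma,1)=\mathbb C[u_2,u_4,u_6,s_7,u_8,u_{10}]$ and $M(\Gamma,\det)=s_{42}\,M(\Gamma,1)$.*

**(d)** *All these forms extend meromorphically to $\Omega$.*

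Parts (a) and (b) are Nagano's main result [N, Theorems 5.1 and 5.2]. He states them for $\Gamma$, which he identifies with $G/\{\pm1\}$. The two groups act alike on $\Omega/\mathbb C^*$, but not on $\Omega$. Since $\det(-1)=-1$,
$$M(G,1)=M(\Gamma,1)_{\text{even weight}},\qquad M(G,\det)=M(\Gamma,\det)_{\text{odd weight}}.\tag{2}$$
His statements must be read in this sense, because $s_7$ is $\Gamma$-invariant. Part (c) gives the complete answer for $\Gamma$. A separate result of [N], on a double cover of $X_u$, is treated in the appendix.

### Previous proofs

Nagano [N, §§1–3, 5] uses Dolgachev's moduli theory of pseudo-ample lattice-polarized K3 surfaces. He extends the period map to an isomorphism from a weighted projective space onto a Looijenga compactification. For (b) he uses the generation of $\Gamma$ by reflections, computes the Picard group and canonical bundle of an orbifold, and relies on a calculated factorization of $\operatorname{disc}D$.

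Wang and Williams [WW, Theorem 1.2] prove that $M(\Gamma,1)$ is a polynomial ring, as one of 147 cases. They use the Looijenga compactification, a Jacobian criterion, Jacobi forms, and Borcherds' additive and multiplicative lifts. That method does not identify the generators with the coefficients of (1).

Later work on neighbouring lattices either starts from a known ring of modular forms [CMW] or again uses the Looijenga compactification [MN].

### What is new

Like Nagano, we use the Torelli theorems, surjectivity of the period map and Nikulin's embedding theorem. None of the machinery listed above is needed.

1. We construct $u$ directly on the cone $\Omega^\circ$. Fixing the 2-form makes equation (1) unique. Its coefficients are holomorphic in $Z$ because they are read off from Eisenstein series of the fibres. Part (a) is then Hartogs' theorem in $\mathbb C^6$.
2. The same argument, applied to 6-forms, shows that the Jacobian $J$ of $u$ generates $M(G,\det)$. This forces $J^2$ to be squarefree in $\mathbb C[u]$. One test surface and a comparison of weights then identify $J^2$.
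3. The form $s_7$, and with it (c), comes from the fact that $\mathbb C^5\times\mathbb C^*$ has only one connected double cover.

The idea of obtaining free algebras of modular forms from K3 periods goes back to Looijenga [L] and Vinberg [V]; see also [HU]. The use of the Jacobian is classical for finite reflection groups, and for modular forms it appears in [AI] and [W].

## 2. Standard facts

Write the K3 lattice as $L=U_0\oplus U\oplus U\oplus E_8\oplus E_8$. Here $U_0\cong U$ has a basis $F,S$ with $F^2=0$, $F\cdot S=1$, $S^2=-2$. Fix $E_7$ in the first $E_8$ and $E_6$ in the second. Then
$$A=(U_0\oplus E_7\oplus E_6)^\perp,$$
and $\alpha$ lies in the first $E_8$.

A *marking* of a K3 surface $X$ is an isometry $H^2(X,\mathbb Z)\to L$. The *period* of a holomorphic 2-form is its class in $L\otimes\mathbb C$. A *root* is a vector of square $-2$.

**(T) Periods** [H, Chapters 6, 7]. Every $Z\in L\otimes\mathbb C$ with $Z\cdot Z=0$ and $Z\cdot\bar Z>0$ is the period of a 2-form on a marked K3 surface. Each such pair lies in a holomorphic family parametrized by the nearby periods. A Hodge isometry taking an ample class to an ample class is induced by an isomorphism.

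**(K) Divisors** [H, Chapters 2, 8]. A class of positive square in $\operatorname{NS}(X)$ becomes nef after reflections in roots of $\operatorname{NS}(X)$ and possibly a change of sign. A primitive nef class of square zero is the fibre class of an elliptic fibration.

**(E) Elliptic fibrations** [H, Chapter 11], [SS]. Take an elliptic K3 surface with a section, a coordinate $x$ on the base, and a 2-form $\omega\ne0$. There are unique Weierstrass coordinates $y,z$ with
$$z^2=y^3+f(x)y+g(x),\qquad \omega=dx\wedge dy/z .$$
Here $f,g$ are polynomials of degrees at most 8 and 12. Their orders at $\infty$ are defined as $8-\deg f$ and $12-\deg g$. A pair $(f,g)$ occurs if and only if $4f^3+27g^2\not\equiv0$ and no point has $\operatorname{ord}f\ge4$ and $\operatorname{ord}g\ge6$.

The roots of $\operatorname{NS}(X)$ orthogonal to the fibre and the section form a root system. It has one irreducible component for each reducible fibre, and the fibre components missing the section form a base. A fibre has type $E_6$, $E_7$, $E_8$ exactly when
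$$(\operatorname{ord}f,\operatorname{ord}g)=(\ge3,\,4),\quad(3,\,\ge5),\quad(\ge4,\,5),$$
respectively. A fibre is irreducible if $\operatorname{ord}(4f^3+27g^2)\le1$, or if $(\operatorname{ord}f,\operatorname{ord}g)=(\ge1,1)$.

**(L) Embeddings** [Ni, Theorem 1.14.4]. Consider an even lattice of signature $(1,m)$, with $m\le18$ and squarefree determinant. Any two embeddings of it into $L$ differ by an isometry of $L$. (The embeddings are automatically primitive, and the discriminant group is cyclic.)

**(R) Root systems.** Let $k=6$ or $7$. An irreducible ADE root system containing $E_k$ has type $E$, and its subsystems of type $E_k$ are conjugate under its Weyl group.

Indeed, the lattice $E_k$ has prime determinant, so such a subsystem contains every root in its linear span. It is therefore conjugate to the subsystem of a subdiagram [B, VI.1.7, Proposition 24]. Now inspect the Dynkin diagrams.

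We also need two kinds of isometries of $L$.

- Each $\gamma\in G$ acts on $A^\vee/A$ by a sign. It extends to $\tilde\gamma\in O(L)$, acting by that sign on $E_7\oplus E_6$ and trivially on $U_0$.
- Let $\iota$ be $-1$ on one summand $U$ of $A$ and the identity on its orthogonal complement. It exchanges $\Omega$ with the other component of the cone.

## 3. The inverse period map

Let $Z\in\Omega$. A *model* for $Z$ is a marked elliptic K3 surface with a section and a 2-form, such that the fibre, the section and the form have classes $F$, $S$ and $Z$. Let $\Phi_Z$ be the finite system of roots of $L$ orthogonal to $U_0$ and $Z$. Its Weyl group $W_Z$ fixes $F$, $S$ and $Z$.

**Lemma 1.** *Every $Z\in\Omega$ has a model. Any two models are related by an isomorphism that preserves the fibration, section and 2-form, and acts on $L$ by an element of $W_Z$.*

*Proof.* By (T) and (K), there is a marked K3 surface with period $Z$ on which $h=3F+S$ is nef. Let $C=mF+nS+v$, with $v\perp U_0$, be the class of an irreducible curve. By the Hodge index theorem, $v^2<0$ unless $v=0$. Also
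$$h\cdot C=m+n\ge0,\qquad C^2=2n(m-n)+v^2\ge-2 .$$
If $n<0$, these give $C^2\le-4n^2\le-4$, which is impossible. So $F\cdot C=n\ge0$, and $F$ is nef. By (K), $F$ is a fibre class.

If $m<n$, the same inequalities force $C=S$. The class $S$ is effective by Riemann–Roch, since $h\cdot S=1$. One of its components must have $m<n$. Hence $S$ is the class of an irreducible curve, which is a section because $F\cdot S=1$.

Now take two models. Change one marking by an element of $W_Z$ so that both give the same base of $\Phi_Z$. Choose an integral combination $\rho$ of this base that pairs positively with every member of it. On both surfaces $h$ is pulled back from an ample class on the Weierstrass model, and the base consists of the exceptional curves. So $Nh+\rho$ is ample on both for large $N$. Apply (T). ∎

Let $\Phi_Z^\infty$ and $\Phi_Z^0$ be the irreducible components of $\Phi_Z$ containing the roots of $E_7$ and of $E_6$, respectively. They have type $E$ by (R). They are distinct because $7+6>8$.

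**Lemma 2.** *$\Phi_Z^\infty$ has type $E_8$ if and only if $Z\in\mathcal H$.*

*Proof.* Both conditions are $G$-invariant. If $Z\perp\alpha$, then $Z$ is orthogonal to the first $E_8$, so $\Phi_Z^\infty$ has type $E_8$.

Conversely, suppose $\Phi_Z^\infty$ has type $E_8$. By (R), there is an isometry from its span onto the first $E_8$ that preserves $E_7$. By (L), this isometry and the identity of $U_0\oplus E_6$ extend to some $\gamma\in O(L)$. Then $\gamma A=A$ and $\gamma Z\perp\alpha$. After composing with $\iota$ if necessary, $\gamma|_A\in G$. ∎

**Definition of $u$.** In a model for $Z$, choose $x$ so that the fibres belonging to $\Phi^0_Z$ and $\Phi^\infty_Z$ lie over $0$ and $\infty$. By (E),
$$f=a_0x^5+a_4x^4+a_8x^3,\qquad g=a_2x^7+a_6x^6+a_{10}x^5+a_{14}x^4 .$$
By Lemma 2, $a_0\ne0$ exactly when $Z\in\Omega^\circ$.

Since $\omega$ is fixed, the only remaining change of coordinates is $(x,y,z)\mapsto(cx,c^2y,c^3z)$, which divides $a_0$ by $c$. So for $Z\in\Omega^\circ$ there are **unique** coordinates $x,y,z$ with $a_0=1$. In them the model is (1), with
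$$u(Z)=(a_2/a_0,\ a_4,\ a_6,\ a_0a_8,\ a_0a_{10},\ a_0^2a_{14}).\tag{3}$$
This point lies in $B$ by (E), and it depends only on $Z$ by Lemma 1. The map $u:\Omega^\circ\to B$ is the inverse period map.

**Proposition 3.**

1. *The map $u$ is holomorphic on $\Omega^\circ$ and meromorphic on $\Omega$, and $u_k$ has weight $k$.*
2. *It maps $\Omega^\circ$ onto $B$, and its fibres are the $G$-orbits.*
3. *If $u_{14}(Z)\neq0$, the stabilizer $G_Z$ lies in $\Gamma$. If also all fibres of $X_{u(Z)}$ over $x\ne0,\infty$ are irreducible, then $G_Z$ is trivial.*

*Proof.* (1) Fix $Z_0\in\Omega$, a model $X$ for it, and roots $\rho_0\in E_6$ and $\rho_\infty\in E_7$. After changing the marking by an element of $W_{Z_0}$, both roots are classes of fibre components. By (T), $X$ deforms with its marking and 2-form over a small ball around $Z_0$ in $\Omega$.

The classes $F,S,\rho_0,\rho_\infty$ are orthogonal to every $Z\in\Omega$, so their line bundles extend over this family. On $X$ these bundles have $H^1=0$, because they come from irreducible curves. So their sections extend too, by cohomology and base change. Thus the elliptic pencil, the section and the two fibre components deform with $X$. All nearby members are therefore models. We can choose $x$, holomorphically in $Z$, so that the two components lie over $0$ and $\infty$.

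Fix a value of $x$ over which the fibre of $X$ is smooth. The periods $\lambda$ of the 1-form $\omega/dx=dy/z$ on this fibre vary holomorphically with $Z$. By Weierstrass's formulas, $f(x)$ and $g(x)$ are constant multiples of $\sum_{\lambda\ne0}\lambda^{-4}$ and $\sum_{\lambda\ne0}\lambda^{-6}$. So they are holomorphic in $Z$. Interpolation at four values of $x$ shows that every $a_k$ is holomorphic near $Z_0$. The first two assertions now follow from (3).

The substitution $(x,y,z)\mapsto(t^4x,t^{10}y,t^{15}z)$ preserves the shape of (1). It multiplies $u_k$ by $t^k$ and $dx\wedge dy/z$ by $t^{-1}$. Hence $u_k(t^{-1}Z)=t^ku_k(Z)$.

(2) Let $b\in B$. The polynomial $x^3P$ can have order at least 4 only at $x=0$, and $D\not\equiv0$. By (E), $X_b$ is a K3 surface, with a fibre of type $E_7$ over $\infty$ and one of type $E_6$, $E_7$ or $E_8$ over $0$. Choose a subsystem $E_6$ in the latter. By (L), some marking carries the fibre, the section and these two root systems to $F$, $S$, $E_7$ and $E_6$. After composing with $\iota$ if necessary, the period $Z$ of $\omega$ lies in $\Omega$. Then $Z\in\Omega^\circ$ by Lemma 2, and $u(Z)=b$.

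For $\gamma\in G$, composing the marking with $\tilde\gamma$ turns a model for $Z$ into a model for $\gamma Z$ with the same two distinguished fibres. So $u(\gamma Z)=u(Z)$.

Conversely, suppose $u(Z)=u(Z')$. The two markings of this surface differ by some $\gamma\in O(L)$ that fixes $F,S$ and carries $Z,\Phi^\infty_Z,\Phi^0_Z$ to $Z',\Phi^\infty_{Z'},\Phi^0_{Z'}$. In particular $\gamma E_7=E_7$. By (R), after composing with an element of the Weyl group of $\Phi^0_{Z'}$, we also have $\gamma E_6=E_6$. Then $\gamma|_A$ lies in $G$ and sends $Z$ to $Z'$.

(3) By (E), $\Phi_Z$ consists of the roots of $E_7$, the roots of $E_6$, and a system $\Phi'\subset A$ coming from the other reducible fibres. Let $\gamma\in G_Z$. Apply Lemma 1 to a model $X$ and to the same surface with its marking composed with $\tilde\gamma$. We get an automorphism of $X$ acting on $L$ as $\tilde\gamma^{-1}w$, with $w\in W_Z$.

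This automorphism preserves the fibration, the section, the 2-form and both distinguished fibres. So it preserves the unique coordinates $x,y,z$, and is the identity. Hence $\gamma=w|_A$ is a product of reflections in roots of $\Phi'$. Such reflections act trivially on $A^\vee/A$, and there are none if $\Phi'$ is empty. ∎

## 4. Proof of the theorem

### Step 1. Descent, and part (a)

*Every $G$-invariant holomorphic function or 6-form on $\Omega^\circ$ is the pull-back under $u$ of one on $\mathbb C^6$.*

Indeed, by Proposition 3, near any point $Z$ the map $u$ is a finite branched covering with group $G_Z$. The function or form descends away from the branch locus. There the function is locally bounded, and the form is locally square-integrable by change of variables. In both cases it extends across the branch locus by Riemann's removable singularity theorem. It then extends from $B$ to $\mathbb C^6$ by Hartogs' theorem, since $\mathbb C^6\setminus B$ has codimension 3.

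A form of weight $k$ in $M(G,1)$ therefore equals $p(u)$, with $p$ entire and weighted homogeneous of weight $k$. All the weights are positive, so the Taylor series of $p$ is a polynomial. The $u_k$ are algebraically independent because the image of $u$ is open. This proves (a).

### Step 2. The character det

Define a nowhere vanishing 6-form $\nu$ on $\Omega$ by $d(Z\cdot Z)\wedge\nu=dZ_1\wedge\dots\wedge dZ_7$. It is homogeneous of degree 5, and $\gamma^*\nu=\det(\gamma)\nu$. Write
$$du_2\wedge du_4\wedge du_6\wedge du_8\wedge du_{10}\wedge du_{14}=J\nu .$$
Then $J$ is a nonzero modular form of character det and weight $2+4+6+8+10+14+5=49$.

If $\varphi$ is a modular form for $G$ of character det, then $\varphi\nu$ is $G$-invariant. By Step 1, $\varphi\nu=p(u)J\nu$ with $p$ entire. Again $p$ is weighted homogeneous, hence a polynomial. Thus
$$M(G,\det)=J\,\mathbb C[u].\tag{4}$$

By (a), $J^2=\Delta(u)$ for a polynomial $\Delta$ of weight 98. **This polynomial is squarefree.** Suppose $p^2$ divided it, with $p$ nonconstant. Then $J/p(u)$ would have a holomorphic square, so it would be holomorphic. It would be a form of character det and weight less than 49, contradicting (4).

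### Step 3. Identifying $\Delta$

Suppose that $u_{14}(Z)\ne0$ and that all fibres over $x\ne0,\infty$ are irreducible. By Proposition 3, $u$ is injective near $Z$. So $J(Z)\neq0$.

By (E), this applies whenever $u_{14}\operatorname{disc}D\ne0$. As $\Delta$ is squarefree, it follows that
$$\Delta\ \text{ divides }\ u_{14}\operatorname{disc}D .\tag{5}$$
The right side is not identically zero, since $P=x^2$, $Q=1$ gives $D=4x^7+27$.

Now consider the point $u^*$ given by $P=x(x-1)$ and $Q=x-1$. There $r=0$, $u_{14}=-1$, and
$$D=(x-1)^2(4x^5-4x^4+27).$$
The quintic does not vanish at its critical points $0$ and $4/5$, so its roots are simple. At $x=1$ we have $(\operatorname{ord}f,\operatorname{ord}g)=(1,1)$. So all fibres over $x\ne0,\infty$ are irreducible, and $\Delta(u^*)\ne0$.

The hypersurface $\{r=0\}$ is irreducible, being the image of $\{(x,u):P(x)=Q(x)=0\}\cong\mathbb C^5$. It contains $u^*$. Hence **$\Delta$ is coprime to $r$.**

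The same point shows that $d_{84}$ is a polynomial. For $u$ near $u^*$, the polynomial $P$ has one root $x_1$ near 1, and $D$ has two roots $x_\pm$ near 1. Put $\varepsilon=Q(x_1)$. Then $\varepsilon=O(|r|)$, because $Q$ is close to $-1$ at the other root of $P$.

The function $Q$ is a local coordinate near $x=1$. In terms of the small numbers $t_\pm=Q(x_\pm)$, the equation $27Q^2=-4xP^3$ gives
$$|t_\pm|^2=O(|t_\pm-\varepsilon|^3),\qquad\text{hence}\qquad |t_\pm|^2=O(|\varepsilon|^3).$$
So $(x_+-x_-)^2=O(|r|^3)$, and $d_{84}=(\operatorname{disc}D)/r^3$ is bounded near $u^*$. It therefore has no pole along the irreducible hypersurface $\{r=0\}$, and is a polynomial.

By (5) and coprimality, $\Delta$ divides $u_{14}d_{84}$. Both have weight 98. After multiplying $J$ by a constant, we obtain
$$J^2=u_{14}\,d_{84}(u).\tag{6}$$

### Step 4. The square roots, and part (b)

Let $\Omega'=\Omega^\circ\setminus\{u_{14}=0\}$. It is connected, since it is obtained from $\Omega$ by removing proper analytic subsets. The open map $u$ identifies $\Omega'/G$ with $\mathbb C^5\times\mathbb C^*$. By Proposition 3(3), the group $G/\Gamma$ of order two acts freely on $\Omega'/\Gamma$. Thus
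$$\Omega'/\Gamma\longrightarrow\mathbb C^5\times\mathbb C^*$$
is a connected unramified double cover. The base has fundamental group $\mathbb Z$, so this is the cover defined by $\sqrt{u_{14}}$.

Hence $u_{14}$ has a $\Gamma$-invariant holomorphic square root $s_7$ on $\Omega'$. It extends to $\Omega^\circ$ by Riemann's theorem. For $Z\in\Omega'$, the sign $t^7s_7(tZ)/s_7(Z)$ is continuous in $t\in\mathbb C^*$, so it equals 1. Thus $s_7$ has weight 7.

Put $s_{42}=J/s_7$. By (6) its square is $d_{84}(u)$, so it is holomorphic. It has weight 42, and character det on $\Gamma$. Together with (4), this proves (b).

### Step 5. Parts (c) and (d)

By (2), two cases of (c) remain.

- Let $\varphi\in M(\Gamma,1)$ have odd weight. By (a), $s_7\varphi=p(u)$ for a polynomial $p$. It vanishes on $B\cap\{u_{14}=0\}$, so $u_{14}$ divides it. Hence $\varphi\in s_7\,\mathbb C[u]$.
- Let $\varphi\in M(\Gamma,\det)$ have even weight. By (b), $s_7\varphi\in s_7s_{42}\,\mathbb C[u]$. Hence $\varphi\in s_{42}\,\mathbb C[u]$.

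Finally, the $u_k$ are meromorphic on $\Omega$, and so is their Jacobian $J$. By (3), $u_{14}$ is holomorphic on $\Omega$, so $s_7$ extends holomorphically. Therefore $s_{42}=J/s_7$ is meromorphic on $\Omega$. This proves (d). ∎

## Appendix. The double cover

This appendix is not used above. Nagano also studies the K3 surface obtained from (1) by the base change $x=t^2$:
$$K_u:\quad z^2=y^3+t^2P(t^2)\,y+t^2Q(t^2).$$
Theorem 6.1 of [N] assigns to the generic $K_u$ a transcendental lattice whose determinant has absolute value 192. This needs correction.

**Proposition 4.** *Suppose $Z\in\Omega$ is orthogonal to no nonzero vector of $A$. Then the transcendental lattice of $K=K_{u(Z)}$ is $A(2)$, that is, $A$ with its form doubled. Its determinant has absolute value 768.*

*Proof.* We use Shioda's formulas [SS, §§6, 11]. Let an elliptic surface have Mordell–Weil group $\mathrm{MW}$, let $R$ be the root lattice of its reducible fibres, and let $\operatorname{Reg}$ be the determinant of the height pairing. Then $\mathrm{MW}$ is the quotient of $\operatorname{NS}$ by the span of the fibre, the section and $R$, and
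$$|\det\operatorname{NS}|=|\det R|\cdot\operatorname{Reg}/|\mathrm{MW}_{\rm tors}|^2 .$$
A quadratic base change doubles the height pairing.

The surface $X=X_{u(Z)}$ has $\operatorname{NS}(X)=U_0\oplus E_7\oplus E_6$ and transcendental lattice $A$. So $\mathrm{MW}(X)=0$, $u_{14}\neq0$, and the fibres over $x\ne0,\infty$ are irreducible.

Its quadratic twist $\Sigma:\ z^2=y^3+xPy+xQ$ is a rational elliptic surface, so $\operatorname{NS}(\Sigma)$ is unimodular of rank 10. The only reducible fibre of $\Sigma$ lies over $\infty$ and has root lattice $A_1$. So $\mathrm{MW}(\Sigma)$ has rank 7, and $\operatorname{Reg}/|\mathrm{MW}_{\rm tors}|^2=1/2$.

The surface $K$ is also the base change of $\Sigma$. The difference between a section of $K$ and its conjugate under $t\mapsto-t$ comes from $\mathrm{MW}(X)=0$. Hence $\mathrm{MW}(K)=\mathrm{MW}(\Sigma)$. The reducible fibres of $K$ have root lattices $A_2$ over $0$ and $D_4$ over $\infty$. Therefore $\operatorname{NS}(K)$ has rank $2+6+7=15$, and
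$$|\det\operatorname{NS}(K)|=3\cdot4\cdot2^7\cdot\tfrac12=768 .$$
Pull-back along the degree-two map $K\dashrightarrow X$ embeds $A(2)$ in the transcendental lattice of $K$. Both lattices have rank 7, and $|\det A(2)|=2^7\cdot6=768$. So they are equal. ∎

## References

- [AI] H. Aoki and T. Ibukiyama, *Simple graded rings of Siegel modular forms, differential operators and Borcherds products*, Internat. J. Math. 16 (2005).
- [B] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.
- [CMW] A. Clingher, A. Malmendier and B. Williams, *K3 surfaces and orthogonal modular forms*, arXiv:2411.05970.
- [H] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.
- [HU] K. Hashimoto and K. Ueda, *The ring of modular forms for the even unimodular lattice of signature (2,10)*, arXiv:1406.0332.
- [L] E. Looijenga, *The smoothing components of a triangle singularity II*, Math. Ann. 269 (1984).
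- [MN] Y. Maeda and A. Nagano, *Moduli spaces of (3,6)-K3 surfaces and cubic surfaces*, arXiv:2611.26001.
- [N] A. Nagano, *Sequence of families of lattice polarized K3 surfaces, modular forms and degrees of complex reflection groups*, arXiv:2108.08168.
- [Ni] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980).
- [SS] M. Schütt and T. Shioda, *Elliptic surfaces*, arXiv:0907.0298.
- [V] E. B. Vinberg, *Some free algebras of automorphic forms on symmetric domains of type IV*, Transform. Groups 15 (2010).
- [W] H. Wang, *The classification of free algebras of orthogonal modular forms*, arXiv:2006.02291.
- [WW] H. Wang and B. Williams, *Modular forms with poles on hyperplane arrangements*, arXiv:2112.06524.
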